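\documentclass[12pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\X{{\mathbf X}}
\def\1{{\mathbf 1}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\Tcal}{{\mathcal T}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Localisation of VRJP under reciprocal integrability]{Localisation of the vertex-reinforced jump process under reciprocal integrability}
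\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the vertex-reinforced jump process with a measurable, locally bounded reinforcement function $w$, bounded initial local times and initial weights bounded away from zero. On every graph with bounded degree, we show that integrability of $1/w$ forces the process to end up on a star, whose centre is the only vertex with infinite local time. As conjectured by Collevecchio and Nguyen, no monotonicity, smoothness or growth condition is needed. The integrability is also necessary when $\inf w>0$. We prove moreover that the number of visited vertices has an exponential tail, and we determine, with the sharp constant, how fast the degrees may grow before localisation can fail. The main tool is an explicit subinvariant measure for the position and the local times.
\end{abstract}

\maketitle

\tableofcontents

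\section{Introduction}

\subsection{The model and the main results}
Throughout, $\Gcal=(V,E)$ is a connected, locally finite graph with at least two vertices and with neither loops nor multiple edges. We write $x\sim y$ for adjacency, $\delta$ for the graph distance and $\Bcal_r(x)$ for the closed ball of radius $r$ around $x$. We are given a starting vertex $\rho$ and non-negative numbers $\ell=(\ell_v)_{v\in V}$, and we put $\ell_*:=\inf_v\ell_v$ and $\ell^*:=\sup_v\ell_v$. The reinforcement function $w:[\ell_*,\infty)\to(0,\infty)$ is always assumed to be Borel measurable and bounded on bounded sets.

The \textbf{vertex-reinforced jump process} VRJP$(\ell,w)$ is the right-continuous process $\X=(X_t)$ which starts at $\rho$ and, given its past $\Fcal_t$, jumps from $X_t$ to each neighbour $y$ at rate $w(L(y,t))$. Here
$$L(y,t):=\ell_y+\int_0^t\1_{\{X_s=y\}}\rmd s$$
is the \textbf{local time} of $y$, and we call $w(L(y,t))$ its \textbf{weight}. If infinitely many jumps occur in a finite time, the process is killed at that time. The \textbf{range} $\Rcal$ is the set of vertices that $\X$ visits.

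\begin{definition}\label{def:loc}
We say that $\X$ \textbf{localises} if $\Rcal$ is finite and there is a vertex $v$ such that
\begin{itemize}
\item[i.] $L(v,\infty)=\infty$, and $L(u,\infty)<\infty$ for all $u\ne v$;
\item[ii.] all but finitely many jumps start or end at $v$;
\item[iii.] every neighbour of $v$ is visited infinitely often.
\end{itemize}
\end{definition}

\begin{assumption}\label{assump}
The initial local times and the reinforcement function satisfy
\begin{itemize}
\item[i.] $\ell^*<\infty$ and $\lambda:=\inf_{v\in V}w(\ell_v)>0$;
\item[ii.] $I:=\int_{\ell_*}^\infty \rmd u/w(u)<\infty$.
\end{itemize}
\end{assumption}

The main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gcal$ have bounded degree and let Assumption \ref{assump} hold.
\begin{itemize}
\item[(a)] There are constants $c,C>0$ such that $\P(|\Rcal|>n)\le Ce^{-cn}$ for all $n$.
\item[(b)] The process $\X$ localises almost surely.
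\end{itemize}
\end{theorem}

Collevecchio and Nguyen \cite[Theorems 1.2 and 3.1]{CN} proved that $\Rcal$ is finite, with an exponential tail for its radius, when $w$ is also non-decreasing. They obtained localisation under the further hypotheses that $w$ is continuously differentiable, that $w(st)\le Cs^\beta w(t)$ for some $\beta>1$ and all small $s$, and that $\liminf_{t\to\infty}w(st)/w(t)>0$ for each $s>0$. These hypotheses exclude, for instance, $u\log^2(1+u)$, $e^u$ and $u^2(2+\sin u)$ on $[1,\infty)$. Theorem \ref{thm:main} applies to all three.

It is conjectured in \cite{CN} that every reciprocally integrable c\`adl\`ag function $w$ gives localisation. A function which is c\`adl\`ag as a map into $(0,\infty)$ is bounded away from $0$ and $\infty$ on compact sets, so Theorem \ref{thm:main} proves the conjecture for all such functions. If left limits equal to $0$ are allowed, one degenerate case is not covered. It is described in Remark \ref{rem:deg}.

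Part (b) follows from part (a) and the next theorem, which requires nothing of the degrees or of the initial local times.

\begin{theorem}\label{thm:iff}
Let $\Gcal$ and $\ell$ be arbitrary.
\begin{itemize}
\item[(a)] If $I<\infty$, then $\X$ localises almost surely on the event $\{|\Rcal|<\infty\}$. In particular, it localises almost surely on every finite graph.
\item[(b)] If $I=\infty$ and $\inf w>0$, then $\X$ localises with probability zero.
\end{itemize}
\end{theorem}

Thus, when the degrees and $\ell$ are bounded and $\inf w>0$, the probability of localisation is $1$ if $1/w$ is integrable and $0$ otherwise.

The bound on the degrees can also be relaxed. Put
\begin{equation}\label{def:Phi}
d_r:=\max_{v\in\Bcal_r(\rho)}\deg(v)\qquad\text{and}\qquad \Phi(a):=\int_{\ell_*}^\infty\frac{a^2}{a+w(u)}\rmd u\quad(a>0).
\end{equation}

\begin{theorem}\label{thm:deg}
Suppose that $I<\infty$, that $\ell_v=\ell_*$ for all $v$, and that $w$ is right-continuous at $\ell_*$. Let $\lambda=w(\ell_*)$.
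\begin{itemize}
\item[(a)] If $\liminf_{r\to\infty}\Phi(\lambda d_r)/\log r<1$, then $\X$ localises almost surely.
\item[(b)] For every $\kappa>1$ there is a tree with $\Phi(\lambda d_r)/\log r\to\kappa$ on which, with positive probability, all local times are finite and $\Rcal$ is infinite.
\end{itemize}
\end{theorem}

For $w(u)=u^\alpha$ with $\alpha>1$ and $\ell\equiv1$, we have $\Phi(a)\sim \frac{\pi}{\alpha\sin(\pi/\alpha)}a^{1+1/\alpha}$. The critical growth of the degrees is then
$$d_r\sim\Big(\frac{\alpha\sin(\pi/\alpha)}{\pi}\,\log r\Big)^{\alpha/(\alpha+1)}.$$

\subsection{Literature review}
For the edge-reinforced random walk, reciprocal summability of the weights leads to attraction by one edge. Davis \cite{Davis} showed this on $\Z$, Sellke \cite{Sellke} on bipartite graphs with bounded degree, and Limic and Tarr\`es \cite{LT} on all graphs with bounded degree for a class of weights containing the non-decreasing ones. Cotar and Thacker \cite{CT} removed the restriction on the weights. They showed that the second largest edge count is tight, using a bound of Cotar and Limic \cite{CL} on the joint law of the counts by a product of reciprocal weights. The vertex-reinforced random walk behaves differently: for power weights on a complete graph, the possible sizes of the trapping set depend on the exponent \cite{BRS}.

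The VRJP was proposed by Werner, and its linear version was first analysed by Davis and Volkov \cite{DV02,DV04}. Sabot and Tarr\`es \cite{ST15} represented that version, after a time change, as a mixture of Markov jump processes. In the strongly reinforced regime, Raimond and Nguyen \cite{RN} proved localisation on complete graphs for $w(u)=u^\alpha$, $\alpha>1$. Collevecchio, Nguyen and Volkov \cite{CNV} proved it on $\Z$ for increasing $w$ such that $w(t)^q\int_t^\infty\rmd u/w(u)$ is non-increasing for some $q>0$. They conjectured that the last condition is superfluous, which Theorem \ref{thm:main} confirms. General graphs with bounded degree were treated in \cite{CN}, the closest earlier work. The proofs in \cite{RN,CNV,CN} rely on non-convergence theorems for semimartingales, whose hypotheses are checked using the regularity of $w$.

Several ideas used below come from earlier papers. The plan of proving tightness of the second largest local time through a product bound is that of \cite{CL,CT}, although it was noted in \cite{CNV} that this method did not seem to adapt to continuous local times. For linear $w$, a reversed VRJP and the product over all vertices but the current one appear in the work of Sabot and Tarr\`es \cite{ST16} on the Ray--Knight identity. Our trapping argument refines the one in \cite[Section 3]{CN}. On trees we use the restriction principle of \cite{DV02,DV04} and the branching structure of the local times exploited by Basdevant and Singh \cite{BS}.

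\subsection{Strategy of the proofs and outline}
On a finite graph, the pair formed by the position and the vector of local times is a Markov process. The key fact is that the measure with density
$$m(x,z)=\prod_{v\ne x}\frac1{w(z_v)}$$
is subinvariant for it, whatever $w$ is. There are two reasons: $m(\cdot,z)$ is reversible for the jumps when $z$ is frozen, and $m(x,z)$ does not depend on $z_x$, the only coordinate that moves while the process is at $x$. If $I<\infty$, this measure is finite in all coordinates other than $z_x$. Hence the second largest local time is tight for almost every initial condition. The holding times have densities, which lets us pass to every initial condition.

Section \ref{sec:constr} recalls the construction of the process. Section \ref{sec:range} bounds the range, with a thinning argument in place of monotonicity. Section \ref{sec:finite} establishes the subinvariance and proves Theorems \ref{thm:main}(b), \ref{thm:iff} and \ref{thm:deg}(a). Section \ref{sec:tree} proves Theorem \ref{thm:deg}(b). Three elementary lemmas are collected in the appendix.

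\section{Construction and basic properties of the process}\label{sec:constr}

We use the construction of \cite[Section 2]{CN}. Each directed edge $(x,y)$ carries an independent Poisson process $\Pcal_{xy}$ of rate one, called its clock. The process jumps from $x$ to $y$ whenever
\begin{equation}\label{def:A}
A(x,y,t):=\int_0^t\1_{\{X_s=x\}}\,w(L(y,s))\rmd s
\end{equation}
reaches a new point of $\Pcal_{xy}$. The jump times are denoted by $0=\tau_0<\tau_1<\cdots$.

Write $L(t):=(L(v,t))_{v\in V}$ and $W_x(z):=\sum_{y\sim x}w(z_y)$. Since there are no loops, $W_x(z)$ does not depend on $z_x$. By the memoryless property, $(X_t,L(t))$ is a strong Markov process. From the state $(x,z)$, the holding time $s$ and the next vertex $y\sim x$ have joint density
\begin{equation}\label{eq:step}
w(z_y)\,e^{-sW_x(z)}.
\end{equation}
We write $\P_{x,z}$ for the law started from $(x,z)\in V\times[\ell_*,\infty)^V$, so that $\P=\P_{\rho,\ell}$. The hitting time of a set that is never reached is $\infty$. We record two consequences of the construction.

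\begin{itemize}
\item[(P1)] Take a connected subgraph containing $\rho$, and build the VRJP on it from the same clocks. This process coincides with $\X$ until $\X$ first uses an edge outside the subgraph.
\item[(P2)] The number $N(x,y,t)$ of jumps from $x$ to $y$ during $[0,t]$ has compensator $A(x,y,t)$. As $w$ is locally bounded, both are finite for finite $t$. Therefore, almost surely on $\{|\Rcal|<\infty\}$, the process is never killed and at least one local time is infinite.
\end{itemize}

\section{Finite range of the strongly reinforced process}\label{sec:range}

Assumption \ref{assump} is in force in this section, and the degrees may be unbounded. Fix $\eta>0$ and $\bar w<\infty$ such that
$$w(u)\le\bar w\qquad\text{for all }u\in[\ell_*,\ell^*+2\eta].$$
By dominated convergence, there is an integer $D_0\ge1$ with
\begin{equation}\label{def:D0}
\int_{\ell_*}^\infty\frac{\bar w}{\bar wD_0+w(u)}\rmd u\le\frac\eta2.
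\end{equation}
For $D\ge D_0$ set
\begin{equation}\label{def:p}
p(D):=\big(\lambda\eta\, e^{-\bar wD\eta}\big)^2\,2^{-D}e^{-\Phi(\bar wD)}.
\end{equation}
The section is devoted to Theorem \ref{thm:main}(a) and to the following estimate.

\begin{theorem}\label{thm:radius}
For every integer $r\ge1$,
$$\P\big(\Rcal\not\subset\Bcal_r(\rho)\big)\le\exp\Big(-\lfloor r/6\rfloor\,(1-e^{-\lambda\eta})\,p(D_0\vee d_r)\Big).$$
\end{theorem}

We begin with the probability of being trapped around a given vertex.

\begin{proposition}\label{prop:trap}
Let $D\ge D_0$. Suppose that all degrees in $\Bcal_1(v)$ are at most $D$ and that $z_u\le\ell^*+\eta$ for all $u\in\Bcal_2(v)\setminus\{v\}$. Then
$$\P_{v,z}\big(\Rcal\subset\Bcal_1(v)\big)\ge2^{-D}e^{-\Phi(\bar wD)}.$$
\end{proposition}

\begin{proof}
Put $b:=\bar wD$. For $u\sim v$, let $\Pi_u$ be independent Poisson processes of rate $\bar w$ on $(z_v,\infty)$. Give each point $s$ three independent marks: $U_s$, uniform on $[0,1]$; $\xi_s$, exponential with rate $w(s)$; and $\xi'_s$, exponential with rate $b$.

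We generate the process from these variables. Suppose that it is at $v$ and that $L(v,t)$ reaches a point $s\in\Pi_u$. It then jumps to $u$ if $U_s\le w(L(u,t))/\bar w$, and otherwise it stays at $v$. After such a jump, let $b'$ be the total weight of the neighbours of $u$ other than $v$. The process remains at $u$ for the time $\xi_s\wedge(b\xi'_s/b')$, where $b\xi'_s/0=\infty$. If the minimum is $\xi_s$, it returns to $v$. Otherwise it moves to another neighbour of $u$, chosen with probability proportional to its weight.

We abandon these rules, and continue with fresh randomness, at the first jump that does not involve $v$ or at which $L(u,t)>z_u+\eta$ for some $u\sim v$. Until then, every weight of a vertex of $\Bcal_2(v)\setminus\{v\}$ that enters the rules is at most $\bar w$. So the rules produce the correct jump rates, and $b'\le b$.

For $u\sim v$ consider the event
$$G_u:=\{\xi_s<\xi'_s\text{ for all }s\in\Pi_u\}\cap\Big\{\sum_{s\in\Pi_u}\xi_s\le\eta\Big\}.$$
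On $\bigcap_{u\sim v}G_u$, induction on the excursions from $v$ shows that the rules are never abandoned, and hence $\Rcal\subset\Bcal_1(v)$.

By Lemma \ref{lem:poisson}, the first event in the definition of $G_u$ has probability at least $e^{-\bar w\Phi(b)/b}=e^{-\Phi(b)/D}$. Conditionally on it, the mean of $\sum_s\xi_s$ is
$$\bar w\int_{z_v}^\infty\frac{w(s)}{(b+w(s))^2}\rmd s\le\frac\eta2,$$
by \eqref{def:D0}. Markov's inequality gives $\P(G_u)\ge\frac12e^{-\Phi(b)/D}$. The events $G_u$ are independent and there are at most $D$ of them, which proves the proposition.
\end{proof}

\begin{proposition}\label{prop:approach}
Let $D\ge D_0$ and $\delta(x,v)=2$. Suppose that $\deg(u)\le D$ and $z_u=\ell_u$ for all $u\in\Bcal_2(v)$, and that $z_u\le\ell^*+\eta$ for all $u\in\Bcal_3(v)$. Then
$$\P_{x,z}\big(\Rcal\subset\Bcal_2(v)\big)\ge p(D).$$
\end{proposition}

\begin{proof}
Choose $y$ with $x\sim y\sim v$. By \eqref{eq:step}, the first jump goes to $y$ and occurs before time $\eta$ with probability at least $\lambda\eta e^{-\bar wD\eta}$. Given this, the same bound holds for the probability that the second jump goes to $v$ within a further time $\eta$. All local times in $\Bcal_2(v)$ are then at most $\ell^*+\eta$, and Proposition \ref{prop:trap} applies.
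\end{proof}

We can now prove the two bounds on the range.

\begin{proof}[Proof of Theorem \ref{thm:radius}]
We may assume that $V\ne\Bcal_r(\rho)$. Let $T_k$ be the first time at which $\X$ is at distance $6k$ from $\rho$, and fix $k\ge0$ with $6k+6\le r$. Let $S$ be the set of vertices at distance $6k+3$ from $\rho$. Let $H:=\bigcup_{v\in S}\Bcal_2(v)$, and let $\partial H$ be the set of vertices outside $H$ with a neighbour in $H$. Note that $H\subset\Bcal_r(\rho)$.

Work on $\{T_k<\infty\}$. At time $T_k$ the process is outside $H$ and has spent no time in $H\cup\partial H$. Let $T$ be the hitting time of $H$, and let $\Theta$ be the time spent in $\partial H$ before $T$. Before time $T$, the rate of jumping from any vertex of $\partial H$ into $H$ is at least $\lambda$. Lemma \ref{lem:count}(c) therefore gives
$$\P(\Theta\le\eta\mid\Fcal_{T_k})\ge1-e^{-\lambda\eta}.$$

If $T=\infty$, then $T_{k+1}=\infty$. If $T<\infty$ and $\Theta\le\eta$, then $X_T$ is at distance exactly $2$ from some $v\in S$, and $(X_T,L(T))$ satisfies the hypotheses of Proposition \ref{prop:approach} with $D=D_0\vee d_r$. If the process stays in $\Bcal_2(v)$ after $T$, then again $T_{k+1}=\infty$. Hence
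$$\P(T_{k+1}=\infty\mid\Fcal_{T_k})\ge(1-e^{-\lambda\eta})\,p(D_0\vee d_r).$$
Iterating over $k=0,\dots,\lfloor r/6\rfloor-1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take $\eta=1$, and put $p:=p(D_0\vee\sup_v\deg(v))$ and $B:=\sup_v|\Bcal_4(v)|$. By Theorem \ref{thm:radius} and (P2), the process is almost surely never killed.

For $v\notin\Bcal_2(\rho)$, let $\sigma_v$ be the hitting time of $\Bcal_2(v)$. Let $\Theta_v(t)$ be the time spent at distance exactly $3$ from $v$ before $t\wedge\sigma_v$. Call a finite time $t$ an \emph{opportunity} if $t=\sigma_v$ and $\Theta_v(t)<1$ for some $v\notin\Bcal_2(\rho)$. Let $N_t$ be the number of opportunities in $[0,t]$, and set
$$\Theta(t):=\sum_{v\notin\Bcal_2(\rho)}\big(\Theta_v(t)\wedge1\big).$$
If $v\in\Rcal\setminus\Bcal_2(\rho)$, then either $\Theta_v(\infty)\ge1$, or $\sigma_v$ is an opportunity and $v\in\Bcal_2(X_{\sigma_v})$. Thus
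$$|\Rcal|\le B+BN_\infty+\Theta(\infty),$$
and it suffices to show that $N_\infty$ and $\Theta(\infty)$ each have a finite exponential moment.

Consider an opportunity and a vertex $v$ that witnesses it. By Proposition \ref{prop:approach}, with conditional probability at least $p$ the process stays in $\Bcal_2(v)$ from then on. In that case every later opportunity is of the form $\sigma_{v'}$ with $v'\in\Bcal_4(v)\setminus\{v\}$, so there are fewer than $B$ of them. It follows that
$$\P(N_\infty\ge k+B)\le(1-p)\,\P(N_\infty\ge k)\qquad(k\ge1),$$
and so $\E e^{\theta N_\infty}<\infty$ for some $\theta>0$.

For almost every $t$, the derivative $\Theta'(t)$ is the number of vertices $v$ with $t<\sigma_v$, $\Theta_v(t)<1$ and $\delta(X_t,v)=3$. This number is at most $B$. When it is positive, $X_t$ has an unvisited neighbour a jump to which is an opportunity, so the intensity of $N$ is at least $\lambda$. The compensator $A$ of $N$ therefore satisfies $A_t\ge\lambda\Theta(t)/B$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:count}(b),
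$$\Big(\E e^{(1-e^{-\theta})A_t/2}\Big)^2\le\E\big[e^{-\theta N_t+(1-e^{-\theta})A_t}\big]\,\E\big[e^{\theta N_t}\big]\le\E e^{\theta N_\infty}.$$
Letting $t\to\infty$ gives an exponential moment for $\Theta(\infty)$.
\end{proof}

\begin{remark}\label{rem:deg}
Let $\Gcal$ have bounded degree and let $\ell^*<\infty$. Let $w$ be positive, reciprocally integrable and right-continuous, with finite left limits that are allowed to vanish. Assumption \ref{assump} still holds unless infinitely many of the $\ell_v$ accumulate from the left at a point $u$ with $w(u-)=0$. In particular, it holds if $\ell$ takes finitely many values.

In the exceptional case Theorem \ref{thm:iff}(a) still applies, so only the finiteness of $\Rcal$ is in question. The proof of Theorem \ref{thm:radius} uses the bound $w(\ell_v)\ge\lambda$ only for $v\in\Bcal_r(\rho)$, so $\lambda$ may be replaced there by $\lambda_r:=\min_{v\in\Bcal_r(\rho)}w(\ell_v)$. Localisation therefore persists if $\limsup_r r\lambda_r^3=\infty$. We do not know whether $\Rcal$ must be finite when $\lambda_r$ decays faster.
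\end{remark}

\section{Strongly reinforced VRJP on a finite set of vertices}\label{sec:finite}

The goal of this section is the following statement, from which the localisation results are deduced in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:unique}
Let $I<\infty$, and let $\Gcal$ and $\ell$ be arbitrary. Almost surely on $\{|\Rcal|<\infty\}$, at most one vertex has infinite local time.
\end{theorem}

\subsection{A subinvariant measure}
Let $\Gcal$ be finite and put $\Omega:=[\ell_*,\infty)^V$. Define a measure $\mu$ on $V\times\Omega$ by
$$\int f\rmd\mu:=\sum_{x\in V}\int_\Omega f(x,z)\,m(x,z)\rmd z,\qquad m(x,z):=\prod_{v\ne x}\frac1{w(z_v)}.$$

\begin{proposition}\label{prop:subinv}
For every $t>0$ and every Borel function $f:V\times\Omega\to[0,\infty)$,
$$\int\E_{x,z}\big[f(X_t,L(t))\big]\rmd\mu(x,z)\le\int f\rmd\mu.$$
\end{proposition}

\begin{proof}
A trajectory on $[0,t]$ is described by a nearest-neighbour path $\gamma=(x_0,\dots,x_n)$ and by positive durations $s=(s_0,\dots,s_n)$ with sum $t$. We give this simplex the measure $\rmd s=\rmd s_0\cdots\rmd s_{n-1}$, a unit mass if $n=0$. Write $\bar\gamma:=(x_n,\dots,x_0)$ and $\bar s:=(s_n,\dots,s_0)$. The map $s\mapsto\bar s$ preserves $\rmd s$.

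Given $z$, set $z^0:=z$ and $z^{k+1}:=z^k+s_k\mathbf e_{x_k}$ for $0\le k\le n$, where $(\mathbf e_v)$ is the standard basis of $\R^V$. By \eqref{eq:step}, the trajectory has density
\begin{equation}\label{eq:forward}
g(z;\gamma,s)=\prod_{k=1}^nw\big(z^k_{x_k}\big)\,\exp\Big(-\sum_{k=0}^ns_kW_{x_k}(z^k)\Big)
\end{equation}
under $\P_{x_0,z}$, and $(X_t,L(t))=(x_n,z^{n+1})$.

Extend $w$ by $1$ on $(-\infty,\ell_*)$. Consider the process with the same jump rates in which the coordinate of the occupied vertex \emph{decreases} at unit speed. Its density $\widehat g(z;\gamma,s)$ is given by \eqref{eq:forward} with the recursion $z^{k+1}=z^k-s_k\mathbf e_{x_k}$. Since $\widehat g$ gives the probabilities of disjoint events,
\begin{equation}\label{eq:mass}
\sum_{\gamma:\,x_0=x}\int\widehat g(z;\gamma,s)\rmd s\le1\qquad\text{for all }(x,z).
\end{equation}

Fix $z,\gamma,s$ and the associated increasing sequence $z^0,\dots,z^{n+1}$. When the decreasing process starts from $(x_n,z^{n+1})$ and follows $(\bar\gamma,\bar s)$, it passes through $z^{n+1},z^n,\dots,z^0$. Since $W_{x_k}(z^{k+1})=W_{x_k}(z^k)$, we obtain
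$$\widehat g(z^{n+1};\bar\gamma,\bar s)=\prod_{k=1}^nw\big(z^k_{x_{k-1}}\big)\,\exp\Big(-\sum_{k=0}^ns_kW_{x_k}(z^k)\Big).$$
Now $m(x,z)=w(z_x)/\prod_vw(z_v)$, and $m(x_k,z^{k+1})=m(x_k,z^k)$ because $m(x,z)$ does not depend on $z_x$. Hence
$$\frac{g(z;\gamma,s)}{\widehat g(z^{n+1};\bar\gamma,\bar s)}
=\prod_{k=1}^n\frac{m(x_k,z^k)}{m(x_{k-1},z^k)}
=\prod_{k=1}^n\frac{m(x_k,z^{k+1})}{m(x_{k-1},z^k)}
=\frac{m(x_n,z^{n+1})}{m(x_0,z)}.$$
By Tonelli's theorem, the left-hand side in the proposition equals
$$\sum_\gamma\int\!\!\int_\Omega f(x_n,z^{n+1})\,m(x_n,z^{n+1})\,\widehat g(z^{n+1};\bar\gamma,\bar s)\rmd z\rmd s,$$
where the sum runs over all finite paths. For fixed $(\gamma,s)$, the map $z\mapsto z^{n+1}$ is a translation which sends $\Omega$ into itself. So the last expression is at most
$$\sum_{x\in V}\int_\Omega f(x,z)\,m(x,z)\Big(\sum_{\gamma:\,x_n=x}\int\widehat g(z;\bar\gamma,\bar s)\rmd s\Big)\rmd z.$$
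The inner sum is at most $1$ by \eqref{eq:mass}.
\end{proof}

\subsection{The second largest local time}
Let $z_{(2)}$ be the second largest coordinate of a vector $z$, counted with multiplicity.

\begin{proposition}\label{prop:second}
Let $\Gcal$ have $n<\infty$ vertices and let $I<\infty$. For $M>0$ put $Q_M:=[\ell_*,\ell_*+M]^V$. Then, for all $K\ge\ell_*$,
\begin{equation}\label{eq:second}
\int_{V\times Q_M}\P_{x,z}\big(L(\infty)_{(2)}>K\big)\rmd\mu(x,z)\le n^3MI^{n-2}\int_K^\infty\frac{\rmd u}{w(u)}.
\end{equation}
Consequently, $\P_{x,z}(L(\infty)_{(2)}=\infty)=0$ for all $x\in V$ and Lebesgue-almost all $z\in\Omega$.
\end{proposition}

\begin{proof}
Fix $t>0$. If $L(0)\in Q_M$, then $\sum_vL(v,t)$ lies in the interval $J:=[t+n\ell_*,\,t+n\ell_*+nM]$. If moreover $L(t)_{(2)}>K$, then some vertex other than $X_t$ has local time larger than $K$. In that case $f(X_t,L(t))\ge1$, where
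$$f(x,z):=\1_{\{\sum_vz_v\in J\}}\sum_{y\ne x}\1_{\{z_y>K\}}.$$
To bound $\int f\rmd\mu$, fix $x\ne y$ and integrate first over $z_x$. The density $m(x,z)$ does not depend on this variable, which is confined to an interval of length $nM$. The variable $z_y$ then contributes $\int_K^\infty\rmd u/w(u)$, and each of the other $n-2$ variables contributes $I$. Proposition \ref{prop:subinv} thus gives \eqref{eq:second} with $L(t)$ in place of $L(\infty)$. As $L(t)_{(2)}$ is non-decreasing in $t$, monotone convergence yields \eqref{eq:second}.

For the last assertion, let $K\to\infty$, and use that $m>0$ and that $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
There are countably many finite sets of vertices. So it suffices to fix a finite connected set $S\ni\rho$ with $|S|\ge2$, and to show that almost surely on $\{\Rcal=S\}$ at most one local time is infinite. By (P1) we may assume that $V=S$. By Proposition \ref{prop:second}, the Borel set
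$$\mathcal Z:=\big\{z\in\Omega:\ \P_{x,z}(L(\infty)_{(2)}=\infty)>0\text{ for some }x\in S\big\}$$
has Lebesgue measure zero.

The event $\{\Rcal=S\}$ is covered by the countably many events
$$G_\gamma:=\{X_{\tau_k}=x_k\text{ for }0\le k\le n\},$$
where $\gamma=(x_0,\dots,x_n)$ is a path from $\rho$ with $\{x_0,\dots,x_{n-1}\}=S$. By \eqref{eq:step}, the law on $G_\gamma$ of the holding times $s_k=\tau_{k+1}-\tau_k$, $0\le k<n$, is absolutely continuous on $\R^n$. On the same event,
$$L(\tau_n)=\ell+\sum_{k=0}^{n-1}s_k\mathbf e_{x_k}.$$
This affine map from $\R^n$ to $\R^S$ is onto, so the preimage of $\mathcal Z$ is a null set. Thus $L(\tau_n)\notin\mathcal Z$ almost surely on $G_\gamma$. The Markov property at $\tau_n$ gives $\P(G_\gamma,\ L(\infty)_{(2)}=\infty)=0$.
\end{proof}

\subsection{Localisation on a star}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
(a) Work on $\{|\Rcal|<\infty\}$. By (P2) and Theorem \ref{thm:unique}, exactly one vertex $v$ has infinite local time. If $x\sim y$ are both different from $v$, then
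$$A(x,y,\infty)\le\big(L(x,\infty)-\ell_x\big)\sup_{\ell_y\le u\le L(y,\infty)}w(u)<\infty.$$
Lemma \ref{lem:count}(a) gives $N(x,y,\infty)<\infty$. As $\Rcal$ is finite, this proves property ii of Definition \ref{def:loc}.

Suppose that a neighbour $u$ of $v$ were visited finitely often. Then $w(L(u,t))$ would eventually be a positive constant, so $A(v,u,\infty)=\infty$. Lemma \ref{lem:count}(a) would give $N(v,u,\infty)=\infty$, a contradiction. This proves property iii.

(b) Let $w_*:=\inf w>0$. Suppose that, with positive probability, some fixed $v$ is the only vertex with infinite local time, and work on this event. We show that $I<\infty$.

Fix $u\sim v$ and consider the predictable process $H_t:=1/(1+W_u(L(t)))$. We have
$$\sum_{y\sim u}\int_0^\infty H_t\,A(u,y,\mathrm dt)\le L(u,\infty)-\ell_u<\infty.$$
By Lemma \ref{lem:count}(a), the sum of $H_t$ over the departure times from $u$ is finite. The process $H$ has the same value at an arrival at $u$ and at the next departure. Hence $\int H_t\,N(v,u,\mathrm dt)<\infty$, and Lemma \ref{lem:count}(a) now gives $\int H_t\,A(v,u,\mathrm dt)<\infty$.

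The neighbours of $u$ other than $v$ have finite local times. So $1+W_u(L(t))\le b+w(L(v,t))$ for all $t$, with some finite random $b$. Therefore
$$\infty>\int_0^\infty H_t\,A(v,u,\mathrm dt)\ge\int_{\ell_v}^\infty\frac{w_*\rmd s}{b+w(s)}\ge\frac{w_*}{1+b/w_*}\int_{\ell_v}^\infty\frac{\rmd s}{w(s)}.$$
Since $1/w$ is bounded on $[\ell_*,\ell_v]$, we conclude that $I<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The range is almost surely finite by Theorem \ref{thm:main}(a), so Theorem \ref{thm:iff}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}(a)]
Choose $\kappa\in(0,1)$ such that $\Phi(\lambda d_r)\le\kappa\log r$ for infinitely many $r$, and then $\eps>0$ with $\kappa':=(1+\eps)^3\kappa<1$. By right-continuity, in Section \ref{sec:range} we may take $\bar w=(1+\eps)\lambda$ and $\eta$ small. Lemma \ref{lem:Phi} gives $\Phi(\bar wD)\le(1+\eps)^2\Phi(\lambda D)$ and $D=o(\Phi(\lambda D))$. By \eqref{def:p}, there is thus a constant $c>0$ such that
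$$p(D_0\vee d_r)\ge c\exp\big(-(1+\eps)^3\Phi(\lambda d_r)\big)\qquad\text{for all }r.$$
The right-hand side is at least $cr^{-\kappa'}$ for infinitely many $r$. Along these $r$ the bound of Theorem \ref{thm:radius} tends to zero. So $\Rcal$ is almost surely finite, and Theorem \ref{thm:iff}(a) applies.
\end{proof}

\section{Infinite range on trees with growing degrees}\label{sec:tree}

In this section we prove Theorem \ref{thm:deg}(b), whose hypotheses are assumed throughout. Choose $\eps\in(0,1/2)$ with $(1-\eps)^4\kappa>1$. Then choose $\eta>0$ such that, for all $t\in[0,\eta]$,
\begin{equation}\label{eq:eta}
|w(\ell_*+t)-\lambda|\le\eps\lambda\qquad\text{and}\qquad1-e^{-\lambda t}\ge(1-\eps)\lambda t.
\end{equation}
For a large integer $r_0$, let $n_r$ be the least positive integer with
$$\Phi(\lambda n_r)\ge\kappa\log(r+r_0),$$
and put $a_r:=(1-\eps)^2\lambda n_r$. Both sequences are non-decreasing, and $n_0\to\infty$ as $r_0\to\infty$. By Lemma \ref{lem:Phi}, we can fix $r_0$ so large that
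\begin{gather}
2\lambda/a+e^{-a\eta}\le\eps\quad\text{and}\quad\lambda\Phi(a)/a\le a\eta\qquad\text{for all }a\ge a_0,\label{eq:r01}\\
4n2^n\le\exp\big(\eps(1-\eps)^3\Phi(\lambda n)\big)\ \text{ for all }n\ge n_0,\qquad\sum_{r\ge r_0}r^{-(1-\eps)^4\kappa}<1.\label{eq:r02}
\end{gather}

Let $\Gcal$ be the tree rooted at $\rho$ in which every vertex of generation $r$ has $n_r$ children. Then $d_r=n_r+1$ for $r\ge1$. Lemma \ref{lem:Phi} gives $\Phi(\lambda(n+1))/\Phi(\lambda(n-1))\to1$ as $n\to\infty$, so $\Phi(\lambda d_r)/\log r\to\kappa$. We write $\Tcal_v$ for the subtree formed by $v$ and its descendants, and $O_v(t):=L(v,t)-\ell_*$ for the time spent at $v$.

\subsection{Branching structure of the local times}
For a vertex $y$ with parent $x$, let $\X^y$ be the VRJP on the single edge $\{x,y\}$, started at $x$ and built from the clocks $\Pcal_{xy}$ and $\Pcal_{yx}$. These processes are independent and identically distributed. Let $\zeta_y$ and $\xi_y$ be the first two holding times of $\X^y$. Then $\zeta_y$ is exponential with rate $\lambda$, and given $\zeta_y$, the time $\xi_y$ is exponential with rate $w(\ell_*+\zeta_y)$. By \eqref{eq:eta} and \eqref{eq:r01},
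\begin{equation}\label{eq:xi}
\E\big[e^{-a(\xi_y\wedge\eta)}\mid\zeta_y\big]\le2\lambda/a+e^{-a\eta}\le\eps\qquad\text{on }\{\zeta_y\le\eta\},\text{ for all }a\ge a_0.
\end{equation}

For $t\in[0,\infty]$, let $h_y(t)\in[0,\infty]$ be the total length of the sojourns of $\X^y$ at $y$ that begin when the time spent at $x$ is at most $t$. The function $h_y$ is non-decreasing and $h_y(0)=0$.

On a tree, $\X$ first enters the set $\{x,y\}$ at $x$, and it always re-enters this set at the vertex from which it left. The two clocks of the edge do not advance in between. So $\X$, watched only while it is on $\{x,y\}$, is an initial segment of $\X^y$. In particular,
\begin{equation}\label{eq:restr}
O_y(s)=h_y(O_x(s))\qquad\text{whenever }X_s\in V\setminus\Tcal_y.
\end{equation}

Given a vertex $v$ and $t\in[0,\infty]$, label $v$ by $t$. Recursively, give each child $y$ of a vertex with label $t'$ the label $h_y(t')$. Let $\Dcal(v,t)$ be the event that all labels in some generation of $\Tcal_v$ vanish. This event is decreasing in $t$ and depends only on the clocks of the edges of $\Tcal_v$. Finitely many vertices have been visited at any time before the process is killed, so \eqref{eq:restr} shows that
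\begin{equation}\label{eq:dies}
\Dcal(v,O_v(s))\text{ occurs whenever }X_s\in\{v\}\cup(V\setminus\Tcal_v).
\end{equation}
For $v$ in generation $r$, put $F_r(t):=\P(\Dcal(v,t))$ and $q_r:=\lim_{t\to\infty}F_r(t)$.

\begin{proposition}\label{prop:F}
For all $r\ge0$ and $t\ge0$,
$$F_r(t)\le e^{-a_r(t\wedge\eta)}\qquad\text{and}\qquad q_r\le2^{n_r}\exp\big(-(1-\eps)^3\Phi(\lambda n_r)\big).$$
\end{proposition}

\begin{proof}
For $k\ge r$, let $F_{r,k}(t)$ be the probability that all labels in generation $k$ vanish. Then $F_{r,k}\uparrow F_r$ as $k\to\infty$. By independence,
\begin{equation}\label{eq:rec}
F_{k,k}(t)=\1_{\{t=0\}},\qquad F_{r,k}(t)=\big(\E F_{r+1,k}(h_y(t))\big)^{n_r}\quad(r<k).
\end{equation}
We show by downward induction on $r$ that $F_{r,k}(t)\le e^{-a_r(t\wedge\eta)}$ for all $t\in[0,\infty]$. This is clear for $r=k$. Assume it for $r+1$, and let $t\le\eta$. On $\{\zeta_y\le t\}$ we have $h_y(t)\ge\xi_y$. So \eqref{eq:xi} and \eqref{eq:eta} give
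$$\E F_{r+1,k}(h_y(t))\le1-(1-\eps)(1-e^{-\lambda t})\le e^{-(1-\eps)^2\lambda t}.$$
Raising this to the power $n_r$ proves the claim for $t\le\eta$, and monotonicity extends it to $t>\eta$. The first bound follows.

Inserting this claim into \eqref{eq:rec} and using $a_{r+1}\ge a_r$, we get
\begin{equation}\label{eq:q}
q_r\le\big(\E e^{-a_r(h_y(\infty)\wedge\eta)}\big)^{n_r}.
\end{equation}
Let $\Pi$ be a Poisson process of rate $(1-\eps)\lambda$ on $(\ell_*,\infty)$. Mark each point $s$ with an independent exponential variable of rate $w(s)$, and let $\Sigma$ be the sum of the marks.

As long as $\X^y$ has spent time at most $\eta$ at $y$, it leaves $x$ at rate at least $(1-\eps)\lambda$. During this period we may therefore generate it as follows. It jumps to $y$ whenever the local time of $x$ reaches a point of $\Pi$, and the mark of that point is the length of the sojourn. Further jumps to $y$ are added at the remaining rate. If $h_y(\infty)\le\eta$, then the local time of $x$ tends to infinity and every point of $\Pi$ is used, so that $h_y(\infty)\ge\Sigma$. By Lemma \ref{lem:poisson} and \eqref{eq:r01},
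$$\E e^{-a_r(h_y(\infty)\wedge\eta)}\le e^{-a_r\eta}+\E e^{-a_r\Sigma}\le2\exp\big(-(1-\eps)\lambda\Phi(a_r)/a_r\big).$$
With \eqref{eq:q}, this gives $q_r\le2^{n_r}\exp(-\Phi(a_r)/(1-\eps))$. Finally, $\Phi(a_r)\ge(1-\eps)^4\Phi(\lambda n_r)$ by Lemma \ref{lem:Phi}.
\end{proof}

\subsection{Escape to infinity}

\begin{proposition}\label{prop:count}
For every $r\ge0$, the expected number of visited vertices in generation $r+1$ is at most $4n_r$.
\end{proposition}

\begin{proof}
Fix $x$ in generation $r$. Let $\zeta$ be the minimum of $\zeta_y$ over the children $y$ of $x$, and let $y^*$ be the child that attains it. Remove the descendants of $x$ from the tree, and let $\Lambda_x$ be the total time spent at $x$ by the VRJP built on the remaining tree from the same clocks. For $x=\rho$, set $\Lambda_x:=\infty$. The variable $\Lambda_x$ is independent of the clocks of the edges of $\Tcal_x$. By (P1), almost surely, $\X$ visits a child of $x$ if and only if $\zeta<\Lambda_x$, and the first child it visits is then $y^*$.

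Consider the event
$$G_x:=\{\zeta<\Lambda_x\wedge\eta\}\setminus\Dcal(y^*,\xi_{y^*}).$$
If $\X$ returned from $y^*$ to $x$, then at the first such time $s$ we would have $O_{y^*}(s)=\xi_{y^*}$. By \eqref{eq:dies}, this is impossible on $G_x$. So on $G_x$ the process enters $\Tcal_{y^*}$ and never leaves it. The events $G_x$, for $x$ in generation $r$, are therefore disjoint.

Condition on $\Lambda_x$ and on the variables $\zeta_y$ of the children of $x$. Proposition \ref{prop:F} and \eqref{eq:xi} give $\P(G_x)\ge(1-\eps)\P(\zeta<\Lambda_x\wedge\eta)$. For every $s\in[0,\infty]$ we have
$$\P(\zeta<s\wedge\eta)\ge\P(\zeta<s)\,\P(\zeta<\eta),$$
and $\P(\zeta<\eta)=1-e^{-\lambda n_r\eta}\ge1-\eps$ by \eqref{eq:r01}. As $\eps<1/2$, it follows that
$$\P(G_x)\ge\tfrac14\,\P(\X\text{ visits a child of }x).$$
Summing over $x$, the expected number of vertices of generation $r$ with a visited child is at most $4$. Each of them has $n_r$ children.
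\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}(b)]
Let $v$ be in generation $r$. If $L(v,\infty)=\infty$, then $v\in\Rcal$ and, by \eqref{eq:dies}, $\Dcal(v,t)$ occurs for every finite $t$. The event $\{v\in\Rcal\}$ does not depend on the clocks of the edges of $\Tcal_v$. Hence
$$\P(L(v,\infty)=\infty)\le\P(v\in\Rcal)\,q_r.$$
By Proposition \ref{prop:count} and the monotonicity of $(n_r)$, the expected number of visited vertices in generation $r$ is at most $4n_r$, and this also holds for $r=0$. Proposition \ref{prop:F} and \eqref{eq:r02} now give
\begin{align*}
\P\big(L(v,\infty)=\infty\text{ for some }v\big)&\le\sum_{r\ge0}4n_rq_r\le\sum_{r\ge0}e^{-(1-\eps)^4\Phi(\lambda n_r)}\\
&\le\sum_{r\ge0}(r+r_0)^{-(1-\eps)^4\kappa}<1.
\end{align*}
So with positive probability all local times are finite. On this event $\Rcal$ is almost surely infinite, by (P2).
\end{proof}

\section{Appendix}

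\begin{lemma}\label{lem:count}
Let $N$ be a counting process with $N_0=0$ and with continuous compensator $A$, both finite at finite times.
\begin{itemize}
\item[(a)] If $H$ is predictable with values in $[0,1]$, then almost surely $\int_0^\infty H\rmd N$ and $\int_0^\infty H\rmd A$ are both finite or both infinite.
\item[(b)] For all $\theta>0$ and $t\ge0$, we have $\E\exp\big(-\theta N_t+(1-e^{-\theta})A_t\big)\le1$.
\item[(c)] If $T\le\infty$ is the first jump time of $N$, then $\P(A_T>a)\le e^{-a}$ for all $a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two integrals, taken up to any stopping time, have the same mean. Stop when one of them first reaches the level $k$. That one is then at most $k+1$, so the other is almost surely finite at the stopping time. Now let $k\to\infty$.

(b) and (c). For $c\in(0,1]$, the process $(1-c)^{N_t}e^{cA_t}$, with $0^0=1$, is the stochastic exponential of $-c(N-A)$. It is a non-negative local martingale, and hence a supermartingale. The choice $c=1-e^{-\theta}$ gives (b). For $c=1$, the supremum of this process exceeds $e^a$ on $\{A_T>a\}$, so (c) follows from the maximal inequality.
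\end{proof}

The Laplace transform in the next lemma also appears in the appendix of \cite{CN}, where it is attributed to Volkov.

\begin{lemma}\label{lem:poisson}
Let $I<\infty$, $b,c>0$ and $z\ge\ell_*$. Let $\Pi$ be a Poisson process of rate $c$ on $(z,\infty)$. Give each point $s$ independent exponential marks $\xi_s$ and $\xi'_s$, with rates $w(s)$ and $b$ respectively. Put $\Sigma:=\sum_{s\in\Pi}\xi_s$ and $G:=\{\xi_s<\xi'_s\text{ for all }s\in\Pi\}$. Then
$$\E e^{-b\Sigma}=\P(G)=\exp\Big(-c\int_z^\infty\frac{b\rmd s}{b+w(s)}\Big)\quad\text{and}\quad\E[\Sigma\mid G]=c\int_z^\infty\frac{w(s)\rmd s}{(b+w(s))^2}.$$
\end{lemma}

\begin{proof}
Conditioning on $\Pi$ and $(\xi_s)$ gives $\P(G)=\E e^{-b\Sigma}$. By the marking theorem (see \cite{LP}), the marked points with $\xi_s\ge\xi'_s$ and those with $\xi_s<\xi'_s$ form independent Poisson processes. The points of the first kind have intensity $cb/(b+w(s))$, and $G$ is the event that there are none. This gives $\P(G)$. The last identity is Campbell's formula for the second process, since $\E[\xi_s\1_{\{\xi_s<\xi'_s\}}]=w(s)/(b+w(s))^2$.
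\end{proof}

\begin{lemma}\label{lem:Phi}
If $I<\infty$, then the function $\Phi$ in \eqref{def:Phi} is finite and increasing. As $a\uparrow\infty$, we have $\Phi(a)/a\uparrow\infty$ and $\Phi(a)/a^2\downarrow0$. In particular, $\Phi(ca)\le c^2\Phi(a)$ for $c\ge1$, and $\Phi(ca)\ge c^2\Phi(a)$ for $0<c\le1$.
\end{lemma}

\begin{proof}
The integrand $a/(a+w)$ of $\Phi(a)/a$ increases to $1$. The integrand $1/(a+w)$ of $\Phi(a)/a^2$ is at most $1/w$ and decreases to $0$. The claims follow by monotone and dominated convergence.
\end{proof}

\end{document}
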